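\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\hD}{\hat{\Delta}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{A counting proof of positive area for Cremer and Siegel Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiao and Qu found an arithmetic condition under which a quadratic polynomial with a Cremer point, or with a Siegel disk whose boundary misses the critical point, has a Julia set of positive area. We give a short proof from the same a priori bounds of Dudko and Lyubich, in which all density estimates are replaced by a count of the visits of an orbit to two sets. The proof needs only that the large entries of the continued fraction have small upper density.
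\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\alpha=[a_1,a_2,\dots]\in(0,1)$ be irrational and let
$$P_\alpha(z)=e^{2\pi i\alpha}z+z^2 .$$
We write $c_0=-e^{2\pi i\alpha}/2$ for the critical point, $J(P_\alpha)$ for the Julia set and $K(P_\alpha)$ for the filled Julia set. By the theorems of Brjuno and Yoccoz \cite{Yoc95}, the origin is the center of a Siegel disk $\Delta_\alpha$ if $\alpha$ is a Brjuno number, and is a Cremer point otherwise.

The area of $J(P_\alpha)$ also depends on the arithmetic of $\alpha$. It is zero for $\alpha$ of bounded type (Petersen \cite{Pe96}; McMullen \cite{McM98} showed that the dimension is then less than $2$), and more generally when $\log a_n=O(\sqrt n)$ (Petersen and Zakeri \cite{PZ04}). Buff and Ch\'eritat \cite{BC12} constructed Cremer and Siegel parameters for which it is positive. This leaves the following problem (see \cite{Che09}).

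\begin{question}
For which $\alpha$ does $J(P_\alpha)$ have positive area?
\end{question}

Qiao and Qu \cite{QQ} recently gave an explicit sufficient condition, and theirs is the only proof of it that we know. The purpose of this paper is to give a simpler one.

\subsection{Statement of main results}
Let $\mathcal C$ be the set of non-Brjuno irrationals in $(0,1)$, and $\mathcal E$ the set of Brjuno numbers $\alpha\in(0,1)$ with $c_0\notin\partial\Delta_\alpha$. Following \cite{QQ}, we say that $\alpha$ satisfies $Q(\M,\mathfrak l,\mathfrak p)$ if any two sufficiently large indices $j$ with $a_j>\M$ differ by at least $\mathfrak p$ or by at most $\mathfrak l-1$. The main theorems of \cite{QQ} are these.

\begin{theorem}[Cremer case]\label{cremer}
Fix integers $\M,\mathfrak l\ge1$. For all but finitely many $\mathfrak p$, every $\alpha\in\mathcal C$ satisfying $Q(\M,\mathfrak l,\mathfrak p)$ has $\area J(P_\alpha)>0$.
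\end{theorem}

\begin{theorem}[Siegel case]\label{siegel}
Fix integers $\M,\mathfrak l\ge1$. For all but finitely many $\mathfrak p$, every $\alpha\in\mathcal E$ satisfying $Q(\M,\mathfrak l,\mathfrak p)$ has $\area J(P_\alpha)>0$.
\end{theorem}

We obtain both from a stronger statement. Put $w_\alpha(n)=\#\{j\le n: a_j>\M\}$.

\begin{theorem}\label{main}
For every integer $\M\ge1$ there is $L=L(\M)$ such that $\area J(P_\alpha)>0$ whenever
$$\alpha\in\mathcal C\cup\mathcal E\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{w_\alpha(n)}n<\frac1L .$$
\end{theorem}

\subsection{Strategy of the proof}
We approximate $\alpha$ by $[a_1,\dots,a_k,1,1,\dots]$. For the approximating polynomial we bound from below the area of a set $X$ of non-escaping points, uniformly in $k$. Let $\nu(E)$ be the integral over the plane of the number of visits of an orbit to $E$.

At each level $n$ there are two sets near the critical point, a \emph{hole} $H_n$ and a \emph{gate} $W_n$. Koebe's theorem gives $\nu(H_n)\asymp\nu(W_n)\asymp\nu(H_{n+1})$. Consider a stretch of levels with entries at most $\M$. An orbit that enters a hole of the stretch is thrown to the deep end of the stretch, or deeper. To come back it must pass through a gate $W_m$ near that end, and if it never comes back then it started in $X$. Hence
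$$\nu\Big(\bigcup_jH_j\Big)\le\nu(W_m)+\area X,$$
where $j$ runs over the levels of the stretch that are well above $m$. As long as $\nu(H_n)$ exceeds $\area X$, this forces $\nu(H_n)$ to grow exponentially along the stretch, while each large entry costs only a bounded factor. But very deep holes are mapped into the Siegel disk, and so satisfy $\nu(H_n)\le\area X$. Thus $\area X$ cannot be small.

\subsection{Earlier methods and the infinitely renormalizable case}
Like \cite{QQ}, we rely on the a priori bounds of Dudko and Lyubich \cite{DL}, stated in Section \ref{sDL}. They concern the shape of bounded type Siegel disks, and we do not reprove them. No lemma proved in \cite{QQ} is used.

From \cite{QQ} we take the choice of approximants, the mountains, and the idea of placing a disk in the preimage of a pseudo-Siegel disk. Lemmas \ref{holes} and \ref{gate} are counterparts of results in Section 3 of that paper, proved here with harmonic measure. Following an orbit through all scales near $c_0$ goes back to \cite{McM98}, \cite{BC12} and \cite{AL22}, and the external coordinate to P\'erez-Marco \cite{PM97}.

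Julia sets of positive area also occur for infinitely renormalizable maps \cite{BC12,AL22}. In that setting Avila and Lyubich \cite{AL08} studied area by comparing Poincar\'e series at different levels. We borrow this idea: the density of $\nu$ is the Poincar\'e series of exponent $2$. The picture of a random walk on levels appears in \cite{BKNS}, and balancing the crossings of a cut is a standard device for Markov chains. The new step is Lemma \ref{balance}. It removes the need for the expansion estimates, porosity and covering lemmas, thickenings and nonlinear recursion of \cite[Sections 3.4 and 4]{QQ}.

\section{Conformal geometry and pseudo-Siegel disks}\label{s2}

\subsection{Notations}
Fix $\M$. In Sections \ref{s2}--\ref{s4}, $\theta=[a_1,a_2,\dots]<1/2$ has $a_n=1$ for all large $n$, and $f=P_\theta$, $\Delta=\Delta_\theta$. By the Douady--Ghys surgery \cite{Dou87}, $\partial\Delta$ is a Jordan curve through $c_0$ on which $f$ is conjugate to the rotation by $\theta$. So $\overline\Delta$ contains the finite critical values of all iterates of $f$.

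\begin{itemize}
\item $a\preceq b$ means $a\le Cb$ with $C$ depending only on $\M$, and $a\asymp b$ means $a\preceq b\preceq a$. The word ``uniform'' has the same meaning. In a level $n\pm O(1)$, the symbol $O(1)$ stands for a suitable positive integer depending only on $\M$. After Section \ref{sDL}, all levels are assumed to exceed a constant depending only on $\M$.
\item $z'=2c_0-z$, and $E'=\{z':z\in E\}$. Thus $f(z')=f(z)$ and $f^{-1}(\Delta)=\Delta\sqcup\Delta'$.
\item $\mu$ is the invariant probability measure on $\partial\Delta$, and $\iota_n=|q_n\theta-p_n|$, where $p_n/q_n$ are the convergents of $\theta$. We have $\iota_0=\theta$ and $\iota_n=a_{n+2}\iota_{n+1}+\iota_{n+2}>2\iota_{n+2}$. An \emph{$n$-arc} is an arc $J\subset\partial\Delta$ with $\mu(J)=\iota_n$.
\item The level $n$ is \emph{tame} if $a_{n+2}\le\M$. In that case $\iota_n\le(\M+1)\iota_{n+1}$.
\item $\mathfrak D_n$ is the tiling of $\partial\Delta$ cut out by the points $(f|_{\partial\Delta})^{-t}(c_0)$, $0\le t<q_{n+1}$. Its tiles have measure $\iota_n$ or $\iota_n+\iota_{n+1}$. The two tiles at $c_0$ are $I_n^\pm$, their other endpoints are $x_n^\pm$, and $I_n=I_n^-\cup I_n^+$.
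\item $V=\hat\C\setminus\overline\Delta$, and $\omega(z,\cdot)$ is the harmonic measure of $V$ seen from $z$. The \emph{external coordinate} is the universal covering $\Psi:\HH\to\C\setminus\overline\Delta$ with deck group $\mathbb Z$ and $\Psi(0)=c_0$. It identifies $\partial\Delta$ with $\mathbb R/\mathbb Z$. The length of an arc $J$ in this coordinate is $|J|=\omega(\infty,J)$, and $AJ$ is the concentric arc of length $\min(A|J|,1)$.
\end{itemize}

\subsection{The bounds of Dudko and Lyubich}\label{sDL}
Let $J_-,J,J_+$ be consecutive arcs on the boundary of a Jordan domain $D$. Their \emph{width in $D$} is the extremal width of the family of curves in $D$ from $J$ to $\partial D\setminus(J_-\cup J\cup J_+)$. In a disk or a half-plane it is an increasing unbounded function of the cross-ratio
$$\frac{\|J\|\,\|J_-\cup J\cup J_+\|}{\|J_-\|\,\|J_+\|},$$
where $\|\cdot\|$ is the distance between the endpoints. So for bounded intervals of a line, and for arcs that together fill at most $2/3$ of a circle,
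\begin{equation}\label{width}
\text{a uniform bound on the width implies}\quad |J|\preceq\min(|J_-|,|J_+|).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DL}}]\label{DL1}
The width in $V$ of three consecutive $n$-arcs is bounded by an absolute constant.
\end{theorem}

The \emph{dam} over an arc $J\subset\partial\Delta$ is the hyperbolic geodesic of $V$ joining the ends of $J$. The \emph{fjord} with \emph{base} $J$ is the part of $V$ between $J$ and its dam, the dam included. On this fjord $\omega(\cdot,J)\ge1/2$.\footnote{In \cite{DLim} the dams are geodesics of $\C\setminus\overline\Delta$. The inequality, which is all we use, holds for those as well.}

\begin{theorem}[Pseudo-Siegel disks \cite{DL}]\label{DL2}
There is $\mathbf K=\mathbf K(\M)$ such that for every $\theta$ as above there are closed Jordan disks $\hD^n\subset\C$, $n\ge0$, with the following properties.
\begin{itemize}
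\item[(D1)] $f$ is injective on $\hD^n$, and $\hD^n=\overline\Delta$ for all large $n$.
\item[(D2)] $\hD^n$ is obtained from $\hD^{n+1}$ by adding finitely many fjords, and none if $n$ is tame. Each of their bases is a union of tiles of $\mathfrak D_{n+1}$ and lies in a tile of $\mathfrak D_n$, at $\mu$-distance more than $2\iota_{n+1}$ from its ends.
\item[(D3)] $\partial\hD^n$ carries finite tilings $\mathcal T_j$, $j\ge n$. Each tile of $\mathcal T_j$ is a union of at most $\mathbf K$ tiles of $\mathcal T_{j+1}$ and of at least two tiles of $\mathcal T_{j+2}$. Three consecutive tiles of $\mathcal T_j$ have width at most $\mathbf K$, both in $\inte\hD^n$ and in $\hat\C\setminus\hD^n$. If $I\in\mathfrak D_j$ has its ends on $\partial\hD^n$, then $\hat I\in\mathcal T_j$.
\end{itemize}
\end{theorem}

Here, for an arc $I\subset\partial\Delta$ with ends on $\partial\hD^n$, the arc $\hat I\subset\partial\hD^n$ is obtained by replacing the maximal bases in $I$ by their dams. Theorem \ref{DL2} is the content of the uniform pseudo-Siegel bounds \cite[Definition 1.4 and Section 11]{DL}. The construction has an arbitrarily large threshold for $a_{n+2}$ below which no fjord is added, and we take it larger than $\M$; see the account in \cite[Section 2.1]{DLim}. The same bounds are the input of \cite[Sections 2.4 and 5]{QQ}.

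By (D2), the points $c_0$ and $x_j^\pm$ lie in no base. Indeed, they are endpoints of $\mathfrak D_l$ for $l\ge j$, and are within $\mu$-distance $2\iota_{l+1}$ of $c_0$ for $l<j$. Thus $\hat I_j^\pm\in\mathcal T_j$ for all $j\ge n$. Let $\hat\omega$ be the harmonic measure of $\hat\C\setminus\hD^n$. Since $\omega(\cdot,I)\ge1/2$ on the dams in $\hat I$, the maximum principle gives
\begin{equation}\label{compare}
\omega(z,I)\ge\tfrac12\,\hat\omega(z,\hat I),\qquad z\notin\hD^n.
\end{equation}

\subsection{Shadows and mountains}
Let $E\subset\partial\Delta$ be a finite union of arcs. On $f^{-1}(V)=V\cap V'$, the harmonic function $\omega(f(z),f(E))$ has boundary values $1$ on $E\cup E'$ and $0$ elsewhere, apart from finitely many points. By the maximum principle,
\begin{equation}\label{two}
\omega(f(z),f(E))\le\omega(z,E)+\omega(z',E).
\end{equation}

\begin{lemma}\label{real}
{\rm(a)} Adjacent $n$-arcs have uniformly comparable lengths.

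{\rm(b)} For each $A\ge1$ there is $N=N(A)$ such that, if $n\ge N$ and $\mu(J)\le\iota_n$, then $\mu(AJ)\le\iota_{n-N}$. In particular $|J|<1/A$.
\end{lemma}

\begin{proof}
An arc $T$ with $\mu(T)\le\theta$ does not overlap its preimage in $\partial\Delta$. So \eqref{two} at $z=\infty$ gives $|T|\le2(1-|T|)$, that is, $|T|\le2/3$. For $n\ge4$, three consecutive $n$-arcs have total measure $3\iota_n\le\iota_{n-4}\le\theta$, so (a) follows from Theorem \ref{DL1} and \eqref{width}.

Enclose $J$ in an $n$-arc and add the two adjacent $n$-arcs. By (a) the union contains $(1+c)J$ for an absolute $c>0$. Thus $\mu((1+c)J)\le\iota_{n-4}$, and (b) follows by iteration.
\end{proof}

It follows that $|I_n^\pm|\asymp|I_n|$, that $|I_n|\to0$ uniformly, and that $4I_n\subset I_{n-O(1)}$.

The \emph{shadow} of $z=\Psi(x+iy)$ is the arc $S_z=[x-y,x+y]$. The Poisson kernel of $V$ at $z$, evaluated at distance $d\le1/2$ from $x$, lies between $\frac{y}{\pi(d^2+y^2)}$ and $1+\frac{y}{\pi(d^2+y^2)}$. Hence
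\begin{gather}
\omega(z,AS_z)>1-1/A,\label{sh1}\\
|J|\le1/8\ \text{ and }\ \omega(z,J)\ge1/4\quad\Longrightarrow\quad z\ne\infty\ \text{ and }\ S_z\subset13J.\label{sh2}
\end{gather}
Define the \emph{mountain range} and the \emph{main mountain} of level $n$ by
$$\Lambda^n=\overline\Delta\cup\{z:\mu(S_z)\le\iota_n\},\qquad\Omega^n=\{z:S_z\subset I_n\}.$$
Both decrease with $n$. The set $\Lambda^n\subset\C$ is compact. Its complement is connected, because shadows grow with $y$. In the external coordinate $\Omega^n$ is a triangle over $I_n$.

\begin{lemma}\label{deep}
{\rm(a)} If $J$ is an arc with $\mu(J)\le4\iota_n$ and $\omega(z,J)\ge1/4$, then $z\in\Lambda^{n-O(1)}$. In particular $\hD^n\subset\Lambda^{n-O(1)}$.

{\rm(b)} If $z$ and $z'$ both lie in $\Lambda^n$, then $f(z)\in\Lambda^{n-O(1)}$.
\end{lemma}

\begin{proof}
The first claim of (a) follows from \eqref{sh2} and Lemma \ref{real}(b). By (D2) it applies to every fjord of $\hD^n$.

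In (b) we may assume $z,z'\in V$, since otherwise $f(z)\in\overline\Delta$. Let $E$ be the complement of $4S_z\cup4S_{z'}$. By \eqref{two} and \eqref{sh1}, $\omega(f(z),f(E))\le1/2$. So one of the arcs $f(4S_z)$, $f(4S_{z'})$ has harmonic measure at least $1/4$ from $f(z)$. Both have $\mu$-measure at most $\iota_{n-O(1)}$, and (a) applies.
\end{proof}

\subsection{Welding near the critical point}
The next lemma is a local form of the welding argument in \cite[Section 11]{DL}.

\begin{lemma}\label{chart}
There is a conformal map $\phi:\HH\to\hat\C\setminus\hD^n$ with $\phi(0)=c_0$ such that:
\begin{itemize}
\item[(a)] $\phi^{-1}(\hat I_n)\supset[-1,1]$, the intervals $\phi^{-1}(\hat I_n^\pm)$ and $\phi^{-1}(\hat I_{n+1}^\pm)$ have length $\asymp1$, and the length of $\phi^{-1}(\hat I_{n+l})$ tends to $0$ uniformly as $l\to\infty$;
\item[(b)] $\phi|_{\D\cap\HH}$ extends to a uniformly quasiconformal embedding of $\D$ that sends the lower half-disk into $\inte\hD^n$.
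\end{itemize}
\end{lemma}

\begin{proof}
Map the upper and lower half-planes conformally onto $\hat\C\setminus\hD^n$ and $\inte\hD^n$, by $\phi$ and $\psi$. Let both send $0$ to $c_0$, and $\infty$ to a point outside $\hat I_n$ and the two tiles of $\mathcal T_n$ next to it. By (D3) and \eqref{width}, adjacent tiles of $\mathcal T_j$ inside $\hat I_n$ have comparable lengths in either coordinate. So, by (D3) again, nested tiles shrink by at most a bounded factor in one step, and by at least a definite factor in two steps. After a rescaling of $\phi$ this gives (a).

It also shows that, given two adjacent intervals of equal length in $[-1,1]$, there is a level at which each contains a tile and their union is covered by boundedly many consecutive tiles. Their images under $h=\psi^{-1}\circ\phi$ therefore have comparable lengths. Thus $h$ is uniformly quasisymmetric on $[-1,1]$. Extend $h|_{[-1,1]}$ to $\mathbb R$ by repeated reflection, and then to the lower half-plane by the Beurling--Ahlfors theorem. Setting $\phi=\psi\circ h$ on the lower half-disk gives (b).
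\end{proof}

For $\kappa>0$, the \emph{gate} of level $n$ is
$$W_n=\{z\in V:\ \omega(z,J)\ge\kappa\ \text{ for each of the three arcs }J=I_n^-,\ I_n^+,\ \partial\Delta\setminus I_n\}.$$
Lemmas \ref{holes} and \ref{gate} hold for every sufficiently small uniform $\kappa$. We fix one such $\kappa$ after Lemma \ref{gate}.

\begin{lemma}\label{holes}
There are round disks $H_n\subset B_n=\BB(c_0,r_n)$, with $\diam H_n\asymp r_n$, such that:
\begin{itemize}
\item[(a)] $H_n'\subset\inte\hD^n$ and $H_n\subset W_n\cap W_{n+1}$;
\item[(b)] $B_n\subset\Lambda^{n-O(1)}$ and $H_n\cap\Lambda^{n+O(1)}=\emptyset$;
\item[(c)] $r_n\to0$ uniformly, and $r_n\ge|x^+_{n+O(1)}-c_0|$;
\item[(d)] $\Omega^{n+O(1)}$ lies in a domain $G_n\subset B_n\cup\hD^n$ with $\partial G_n\subset B_n\cup\partial\Delta$.
\end{itemize}
\end{lemma}

We call $H_n$ the \emph{hole} of level $n$.

\begin{proof}
Take $\phi$ from Lemma \ref{chart}. On $\phi(\D\cap\HH)$ we have $\hat\omega(\cdot,\hat I_n)\ge1/2$. So \eqref{compare} and Lemma \ref{deep}(a) give $\phi(\D)\subset\Lambda^{n-O(1)}\subset\C$. Let $B_n$ be the largest disk about $c_0$ in $\phi(\frac12\D)$. A quasiconformal embedding $\D\to\C$ is quasisymmetric on $\frac12\overline\D$, with bounds depending only on its dilatation \cite[Section 3.6]{AIM}. Hence the restriction of $\phi/r_n$ to $\frac12\overline\D$ and its inverse have a uniform modulus of continuity. Choose $\varepsilon\asymp1$ with $\phi(\varepsilon\D)\subset\BB(c_0,r_n/2)$, and then $j=n+O(1)$ with $\phi^{-1}(\hat I_j)\subset(-\varepsilon,\varepsilon)$.

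(a) The image of the lower half of $\varepsilon\D$ contains a round disk $D$ of radius $\asymp r_n$. By (D1), $D'\subset B_n\setminus\hD^n$. Let $H_n$ be the disk concentric with $D'$ of half the radius. Its distance from $\hD^n$ is $\succeq r_n$, so every $\zeta\in\phi^{-1}(H_n)$ has $|\zeta|<1/2$ and $\operatorname{Im}\zeta\succeq1$. Let $l$ be $n$ or $n+1$. By Lemma \ref{chart}(a), the three arcs of $\partial\hD^n$ cut out by $x_l^-,c_0,x_l^+$ have $\hat\omega$-measure $\succeq1$ from every point of $H_n$. By \eqref{compare}, $H_n\subset W_l$ for some $\kappa\asymp1$.

(b) The first claim was shown above. Let $z\in H_n\cap\Lambda^l$, and take $\kappa$ as just found. By \eqref{sh1}, the arc $\kappa^{-1}S_z$ meets the interiors of all three arcs in the definition of $W_n$, so it contains one of them. Thus $\iota_n\le\mu(\kappa^{-1}S_z)\le\iota_{l-O(1)}$, and $l\le n+O(1)$.

(c) We have $x_j^+\in\BB(c_0,r_n/2)$, while $x_n^+\notin B_n$ for every $n$. So $r_j\le|x_j^+-c_0|\le r_n/2$. Also $r_n\le4$, since $K(f)\subset\overline{\BB(0,2)}$.

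(d) Consider the upper half-disk with diameter $\phi^{-1}(\hat I_j)$, and let $\gamma\subset B_n$ be the image of its semicircle. This is a crosscut of $V$ with ends $x_j^\pm$. Let $G_n$ be the component of $V\setminus\gamma$ bounded by $\gamma\cup I_j$. Then $G_n\setminus\hD^n$ is the image of the half-disk, so $G_n\subset B_n\cup\hD^n$. On $\gamma$ we have $\omega(\cdot,\partial\Delta\setminus I_j)\ge1/4$, by \eqref{compare}. Take $l=j+O(1)$ with $4I_l\subset I_j$. By \eqref{sh1}, $\Omega^l$ misses $\gamma$. It is connected and accumulates at $c_0$, so it lies in $G_n$.
\end{proof}

\section{Dynamics near the Siegel disk}

\subsection{Reaching and leaving main mountains}

\begin{lemma}\label{travel}
If $z\in\Lambda^n\cap V$, there is $k\ge0$ such that $f^k(z)\in\Omega^{n-O(1)}$ and $f^t(z)\in\Lambda^{n-O(1)}\cap V$ for $0\le t\le k$.
\end{lemma}

\begin{proof}
A univalent map on $\BB(0,A)$ fixing $\pm1$ is close to the identity on $\BB(0,2)$ when $A$ is large, by Koebe's theorem. Fix an absolute $A\ge2$ such that every such map takes the value $i$ in $\BB(i,1/2)$. Let $N=N(A)$ be as in Lemma \ref{real}(b).

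Put $J_t=f^t(S_z)$, and let $T$ be $S_z$ with an $(n-N)$-arc attached at each end. Since $\mu(J_t)\le\iota_n$, we have $\mu(AJ_t)\le\iota_{n-N}$, and so $AJ_t\subset f^t(T)$, for all $t$. Let $k\ge0$ be the first time at which $c_0\in f^k(T)$. Then $f^k(T)\subset I_{n-N-4}$.

Fix $t\le k$. The map $f^t$ has no critical point on $T$, so it is univalent near $T$ and preserves the two sides of $\partial\Delta$. Let $D$ be the disk with diameter $AJ_t$ in the external coordinate. The domain $\Psi(D\cap\HH)$ is simply connected and contains no critical value of $f^t$, so the local inverse of $f^t$ extends over it, with values outside $\overline\Delta$. This branch lifts to a univalent map $h:D\cap\HH\to\HH$ that is real on the diameter and sends $J_t$ onto $S_z$. By reflection, $h$ is univalent on $D$.

Normalize $J_t$ and $S_z$ to $[-1,1]$ by real affine maps. Then $z$ corresponds to $i$, so $f^t(z)$ corresponds to a point of $\BB(i,1/2)$. Therefore $f^t(z)\in V$, and its shadow lies in $2J_t\subset AJ_t$. This gives $f^t(z)\in\Lambda^{n-N}$ and $f^k(z)\in\Omega^{n-N-4}$.
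\end{proof}

\begin{lemma}\label{pass}
{\rm(a)} $f(\Omega^n)\subset\Lambda^{n-O(1)}$. \quad {\rm(b)} $\Lambda^n\cap\Delta'\subset B_{n-O(1)}$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{holes}(d), $\Omega^n\subset G_j$ with $j=n-O(1)$. Since $B_j'=B_j$, Lemmas \ref{holes}(b) and \ref{deep}(b) give $f(B_j)\subset\Lambda^l$ with $l=n-O(1)$. Thus $f(G_j)$ is a bounded open set whose boundary lies in $f(\partial G_j)\subset\Lambda^l$. As $\C\setminus\Lambda^l$ is connected and unbounded, $f(G_j)\subset\Lambda^l$.

(b) If $z\in\Lambda^n\cap\Delta'$, then $z\in V$ and $f(z)\notin V$, so $k=0$ in Lemma \ref{travel}. By Lemma \ref{holes}(d), $z\in B_j\cup\hD^j$ with $j=n-O(1)$. By (D1), $\Delta'$ misses $\hD^j$.
\end{proof}

\subsection{Visiting gates}

\begin{lemma}\label{gate}
There is a uniform $N$ with the following property. Suppose that the levels in $[m-N,m)$ are tame. If $z\in\Lambda^m$ and $f^t(z)\notin\Lambda^{m-N}$, then $f^s(z)\in W_m$ for some $0<s<t$.
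\end{lemma}

\begin{proof}
Let $\tau<t$ be the last time before $t$ at which $f^\tau(z)\in\Lambda^m$. Starting from $f^\tau(z)$, apply Lemma \ref{travel}, then Lemma \ref{pass}(a), then Lemma \ref{travel} again. Let $N$ be the total loss of levels. The second step does not land in $\overline\Delta$, for then the orbit would stay in $\Lambda^{m-N}$ from time $\tau$ on. We obtain $s>\tau$ such that $f^s(z)\in\Omega^{m-N}$ and the orbit stays in $\Lambda^{m-N}$ from time $\tau$ to time $s$. So $s<t$, and hence $f^s(z)\notin\Lambda^m$.

The shadow of $f^s(z)$ thus lies in $I_{m-N}$ and contains an $m$-arc. By tameness, $I_{m-N}$ is covered by boundedly many consecutive $m$-arcs. By Lemma \ref{real}(a), both $I_{m-N}$ and every $m$-arc in it have length $\asymp|I_m|\asymp|I_m^\pm|$. Therefore $f^s(z)=\Psi(x+iy)$ with $|x|\preceq|I_m|$ and $y\asymp|I_m|$. Such a point lies in $W_m$ if $\kappa$ is small enough.
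\end{proof}

\section{Counting of visits}\label{s4}

Fix $\delta>0$, and let
$$X=K(f)\setminus\Big(\Delta\cup\bigcup_{t\ge0}f^{-t}\big(\Delta'\setminus\BB(c_0,\delta)\big)\Big).$$
So $X$ consists of the non-escaping points outside $\Delta$ that enter $\Delta$, if at all, by way of $\BB(c_0,\delta)$. By Lemmas \ref{pass}(b) and \ref{holes}(b),(c), we can choose levels $n_1\le n_0$, depending only on $\M$ and $\delta$, such that
\begin{equation}\label{start}
\Lambda^{n_1}\cap\Delta'\subset\BB(c_0,\delta)\qquad\text{and}\qquad H_n\subset\Lambda^{n_1}\ \text{ for all }n\ge n_0.
\end{equation}
No other constant will depend on $\delta$.

\subsection{The Poincar\'e series}
For a Borel set $E\subset\C$ define
$$\nu(E)=\sum_{t\ge0}\area f^{-t}(E)=\int_\C\#\{t\ge0:f^t(z)\in E\}\,dx\,dy,$$
and put $\xi_n=\nu(H_n)$.

\begin{lemma}\label{koebe}
For $n\ge n_0$ we have $\xi_n\asymp\nu(W_n)\asymp\xi_{n+1}$. For all large $n$, depending on $\theta$, we have $\xi_n\le\area X$. In particular all these numbers are finite.
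\end{lemma}

\begin{proof}
Map $V$ onto $\D$ so that $x_n^-,c_0,x_n^+$ go to the cube roots of unity. This shows that $W_n$ lies in a hyperbolic ball of $V$ of uniform radius $R$. Since $\omega(\cdot,I_n)\ge\kappa$ on $W_n$ and $\omega(\infty,I_n)$ is small, Harnack's inequality shows that the concentric ball of radius $2R$ omits $\infty$. All inverse branches of all $f^t$ are univalent on this larger ball. By Koebe's theorem they have uniformly bounded distortion on $W_n$. Summing over the branches, we get $\nu(E)\asymp\nu(W_n)$ for every $E\subset W_n$ with $\area E\succeq\area W_n$.

The larger ball omits $c_0$, so Koebe's theorem also gives $\diam W_n\preceq|z-c_0|$ for all $z\in W_n$. By Lemma \ref{holes}, $W_n$ and $W_{n+1}$ therefore have diameter $\preceq r_n$, and $H_n$ fills a definite part of each. Thus $\nu(W_n)\asymp\xi_n\asymp\nu(W_{n+1})\asymp\xi_{n+1}$.

For large $n$ we have $\hD^n=\overline\Delta$, so $H_n\subset\Delta'\cap\BB(c_0,\delta)$. An orbit meets $\Delta'$ at most once. Hence the sets $f^{-t}(H_n)$ are disjoint subsets of $X$.
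\end{proof}

\subsection{Falling into fjords and climbing out}

\begin{lemma}\label{balance}
If $n_0\le u\le v$ and the levels in $[u,v)$ are tame, then
$$\xi_u+\xi_{u+1}+\dots+\xi_v\preceq\xi_v+\area X.$$
\end{lemma}

\begin{proof}
Take $N$ from Lemma \ref{gate}, and let $\ell\ge N$ be a large uniform integer. By Lemma \ref{koebe}, the terms $\xi_j$ with $j>v-2\ell$ are $\preceq\xi_v$, so we may assume $u\le v-2\ell$. Put
$$m=v-\ell,\qquad H=\bigcup_{j=u}^{v-2\ell}H_j.$$
By (D2), $\hD^j=\hD^v$ for $u\le j\le v$. If $\ell$ is large enough, Lemmas \ref{holes}(a),(b) and \ref{deep}(a) give
$$H'\subset\hD^v\subset\Lambda^m\qquad\text{and}\qquad H\cap\Lambda^{m-N}=\emptyset.$$
We claim that every orbit $z_t=f^t(z)$ satisfies
\begin{equation}\label{count}
\#\{t\ge0:z_t\in H\}\le\#\{s\ge0:z_s\in W_m\}+\mathbf 1_X(z).
\end{equation}

Let $z_t\in H$. Suppose first that the orbit is outside $\Lambda^{m-N}$ at some later time, and let $t^*>t$ be the first such time. The point $(z_t)'$ lies in $\Lambda^m$ and has the same image as $z_t$. By Lemma \ref{gate}, $z_s\in W_m$ for some $t<s<t^*$. The orbit does not return to $H$ before time $t^*$, so different times $t$ give different times $s$.

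Suppose instead that the orbit stays in $\Lambda^{m-N}$ after time $t$. Then $t$ is its last visit to $H$, so this case occurs at most once. We check that $z\in X$. The orbit is bounded. Since $z_t\notin\Delta$, it does not start in $\Delta$ and does not meet $\Delta'$ before time $t$. From time $t$ on it lies in $H\cup\Lambda^{m-N}\subset\Lambda^{n_1}$, so it avoids $\Delta'\setminus\BB(c_0,\delta)$ by \eqref{start}. This proves \eqref{count}.

Integrating \eqref{count} over $\C$ gives $\nu(H)\le\nu(W_m)+\area X$. By Lemma \ref{holes}(b), each point lies in boundedly many holes, so $\xi_u+\dots+\xi_{v-2\ell}\preceq\nu(H)$. By Lemma \ref{koebe}, $\nu(W_m)\asymp\xi_v$.
\end{proof}

\subsection{A lower bound for the area}

\begin{theorem}\label{area}
There are $\lambda,L>1$, depending only on $\M$, such that
$$\area X\succeq r_{n_0}^2\,\inf_{n\ge n_0}\lambda^{\,n-n_0-L\,w_\theta(n+1)}.$$
\end{theorem}

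\begin{proof}
By Lemma \ref{koebe} there is a first level $n\ge n_0$ with $\xi_n\le\area X$. Since $\xi_{n_0}\ge\area H_{n_0}\asymp r_{n_0}^2$, we may assume $n>n_0$. Then $\area X\preceq\xi_v$ for $n_0\le v\le n$; for $v=n$ this uses $\xi_n\asymp\xi_{n-1}$. By Lemmas \ref{koebe} and \ref{balance}, there is a uniform $C\ge2$ such that $\xi_j\le C\xi_{j+1}$ for all $j\ge n_0$, and
$$\sigma_v:=\xi_u+\dots+\xi_v\le C\xi_v$$
whenever $n_0\le u\le v\le n$ and the levels in $[u,v)$ are tame.

Put $\lambda=C/(C-1)$. For $v>u$ we have $\sigma_{v-1}=\sigma_v-\xi_v\le\sigma_v/\lambda$. By induction,
$$\xi_v\ge C^{-1}\sigma_v\ge C^{-1}\lambda^{v-u}\xi_u.$$
Let $p\le w_\theta(n+1)$ be the number of levels in $[n_0,n)$ that are not tame. They leave $p+1$ tame stretches, possibly empty, of total length $n-n_0-p$. Multiplying the estimates for these stretches and for the $p$ remaining steps gives
$$\area X\ge\xi_n\ge C^{-2p-1}\lambda^{\,n-n_0-p}\,\xi_{n_0}.$$
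It remains to define $L$ by $\lambda^L=C^2\lambda$.
\end{proof}

\section{The proof of the main theorems}

Put $\alpha_k=[a_1,\dots,a_k,1,1,\dots]$. In the Siegel case we use, as does \cite{QQ}, the following result of Risler (\cite[Proposition 10]{R99}; see also \cite[Corollary 4]{ABC04}): if $\alpha$ is a Brjuno number, the conformal radius of $\Delta_{\alpha_k}$ at $0$ tends to that of $\Delta_\alpha$. The normalized linearizing maps then converge locally uniformly, so
\begin{equation}\label{risler}
\text{every compact subset of $\Delta_\alpha$ lies in $\Delta_{\alpha_k}$ for all large $k$.}
\end{equation}

\begin{proof}[The proof of Theorem \ref{main}]
Take $L$ from Theorem \ref{area}. Complex conjugation replaces $\alpha$ by $1-\alpha$ and preserves the hypotheses, so we may assume $\alpha<1/2$. Let $\delta=1$ if $\alpha\in\mathcal C$, and $\delta=\frac12\dist(c_0,\Delta_\alpha)>0$ if $\alpha\in\mathcal E$. Apply Section \ref{s4} to $\theta=\alpha_k$, and call the resulting set $X_k$. The level $n_0$ does not depend on $k$.

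We first show that $\liminf\area X_k>0$. We have $w_{\alpha_k}\le w_\alpha$ and $n-L\,w_\alpha(n+1)\to+\infty$. So the infimum in Theorem \ref{area} has a positive lower bound independent of $k$. By Lemma \ref{holes}(c), some point within distance $r_{n_0}$ of the critical point of $P_{\alpha_k}$ is mapped to it by a positive iterate, of order bounded independently of $k$. If $r_{n_0}\to0$ along a subsequence, the critical point of $P_\alpha$ would be periodic. This is impossible, because a quadratic polynomial has at most one non-repelling cycle in $\C$.

Let $Y$ be the set of points that belong to $X_k$ for infinitely many $k$. All $K(P_{\alpha_k})$ lie in $\overline{\BB(0,2)}$. Hence $\area Y\ge\limsup\area X_k>0$, and $Y\subset K(P_\alpha)$ by continuity of the iterates. It remains to show that $Y\subset J(P_\alpha)$.

If $\alpha\in\mathcal C$, then $K(P_\alpha)=J(P_\alpha)$. Let $\alpha\in\mathcal E$ and $z\in K(P_\alpha)\setminus J(P_\alpha)$. By Sullivan's theorem and the classification of Fatou components, either $z\in\Delta_\alpha$, or $P_\alpha^t(z)\in\Delta_\alpha'$ for some $t\ge0$. In the first case $z\in\Delta_{\alpha_k}$ for large $k$, by \eqref{risler}. In the second case $|P_\alpha^t(z)-c_0|\ge2\delta$. By \eqref{risler}, for large $k$ the point $P_{\alpha_k}^t(z)$ lies in $\Delta_{\alpha_k}'$, at distance more than $\delta$ from the critical point of $P_{\alpha_k}$. In both cases $z\notin X_k$ for large $k$, so $z\notin Y$.
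\end{proof}

\begin{proof}[The proof of Theorems \ref{cremer} and \ref{siegel}]
Let $\alpha$ satisfy $Q(\M,\mathfrak l,\mathfrak p)$. Among any $\mathfrak p$ consecutive and sufficiently large indices, those with $a_j>\M$ differ pairwise by at most $\mathfrak l-1$, so there are at most $\mathfrak l$ of them. Hence $\limsup w_\alpha(n)/n\le\mathfrak l/\mathfrak p$, and Theorem \ref{main} applies for every $\mathfrak p>L(\M)\,\mathfrak l$.
\end{proof}

\end{document}
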